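\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\begin{center}
{\Large\bf A Moving Borel Singularity in Thermal\\ Scalar Field Theory}\\[.5cm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We study the Borel plane of the massive theory $g\phi^4$ in four dimensions at temperature $T$, keeping all the diagrams of the two-point function at zero momentum. We prove that the Borel transform exists near the origin at every temperature. Once $T/m$ exceeds a numerical constant, its radius of convergence equals the action of the static instanton, $113.38\ldots\,m/T$, and there is a singularity at this distance on the negative axis. The temperature independence of the positions, found by Loewe and Valenzuela for a chain of bubbles, therefore fails for the leading singularity of the complete series.
\end{abstract}

\section{Introduction}

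Two mechanisms are expected to make a perturbative series diverge: renormalons, which come from special diagrams \cite{Beneke}, and instantons, which reflect the number of diagrams \cite{Lip}. Both produce singularities in the Borel plane. Loewe and Valenzuela \cite{LV} asked how this plane responds to a heat bath. For one chain of bubbles in the two-point function of $g\phi^4$ they found thermal residues at fixed positions, and they conjectured the same pattern for thermal correlation functions in general. Later studies \cite{Cav,LZ} also deal with a single chain. An approximate calculation in the first paper of \cite{Cav} gave thermal positions, whereas the second finds them fixed.

\medskip
Much less is known about the sum of all diagrams. At $T=0$ its Borel transform is analytic in a disc \cite{CR,Ke}, which is an upper bound on the coefficients. Exact growth rates have been proved on the lattice and in two and three dimensions \cite{MR}. At $T>0$ every order is made finite by the zero temperature counterterms \cite{KMR}, but that proof does not control the growth with the order. Semiclassically, static saddle points should dominate at high temperature \cite{Linde}. In quantum mechanics their effect on large orders has been studied by saddle point methods \cite{DK} and, recently, numerically \cite{HLL}.

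\medskip
Here we consider the complete renormalized series of the susceptibility in infinite spatial volume, and its Borel transform in the convention of \cite{LV},
\begin{equation}
\chi=\int d^4x\,\langle\phi(0)\phi(x)\rangle_T=\sum_{n\ge0}\chi_ng^n,
\qquad B[b]=\sum_{n\ge0}\chi_{n+1}\frac{b^n}{n!}.
\end{equation}
The interaction is $g\phi^4/4!$, and $g$ and $m>0$ are defined at zero momentum and zero temperature. Put
\begin{equation}\label{rho}
\rho=\frac32\,I\,\frac mT,\qquad
I=\inf_{0\ne u\in H^1(\mathbb R^3)}
\frac{\big(\int(|\nabla u|^2+u^2)\big)^2}{\int u^4}.
\end{equation}
The known numerical value is $I\simeq75.589$ \cite{Gio}. Our main result is the following.

\medskip\noindent
{\bf Theorem.} {\em There are numerical constants $\theta,c_0>0$ such that:

a) For $0\le T\le\theta m$, $B[b]$ converges in the disc $|b|<c_0$.

b) For $T\ge\theta m$, the radius of convergence of $B[b]$ is exactly $\rho$, and $b=-\rho$ is a singular point.}

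\medskip
The position in b) has no corrections in $m/T$. The main obstacle to a proof is that renormalized diagrams have both signs and might cancel. We show that at high temperature the terms of uncertain sign are dominated by positive ones.

\medskip
In section 2 we bound the effective vertices at $T=0$. Section 3 extends the bounds to $T>0$ and compares the full series with a sum of positive diagrams. The growth of this sum is found in section 4. In section 5 we locate the singularity and state our conclusions. Throughout, $K$ denotes numerical constants that may change from line to line.

\section{The zero temperature vertices}

We use the flow equation \cite{Pol}, as in \cite{Ke}, with position space norms of a type familiar from constructive field theory \cite{Gal}. Let
\begin{equation}\label{G}
G^\Lambda(x)=\int_{\Lambda_0^{-2}}^{\Lambda^{-2}}\frac{ds}{(4\pi s)^2}\,
e^{-sm^2-x^2/4s},\qquad 0\le\Lambda\le\Lambda_0 .
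\end{equation}
The bare interaction $V^{\Lambda_0}$ is a combination of $\int\phi^2$, $\int(\partial\phi)^2$ and $\int\phi^4$, whose coefficients are series in $g$. We call $-V^\Lambda(\phi)$ the sum of connected non-vacuum diagrams with vertices $-V^{\Lambda_0}$, lines $G^\Lambda$, and $\phi$ on the external legs. The counterterms are fixed at $\Lambda=0$, where the two-point part must be $O(p^4)$ and the four-point function must equal $g$ at zero momentum.

With $M=\Lambda+m$ and $\dot G=-M\partial_MG^\Lambda$,
\begin{equation}\label{flow}
-M\partial_MV=\frac12\Big\langle\frac{\delta}{\delta\phi},\dot G\frac{\delta}{\delta\phi}\Big\rangle V
-\frac12\Big\langle\frac{\delta V}{\delta\phi},\dot G\frac{\delta V}{\delta\phi}\Big\rangle .
\end{equation}
For $|a|\le6$ we have $|\partial^a\dot G|\le KM\Lambda^{1+|a|}e^{-m^2/\Lambda^2-\Lambda^2x^2/8}$. Since $M|x|/3\le\Lambda^2x^2/8+1/2+m^2/2\Lambda^2$, it follows that
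\begin{equation}\label{Gdot}
|\partial^a\dot G(x)|\le KM^{2+|a|}e^{-M|x|/3}.
\end{equation}

Write $V=\sum g^rV_{k,r}$, where $V_{k,r}$ has $2k$ legs and loop order $l=r-k+1\ge0$. We represent such functionals as
\begin{equation}\label{ker}
\int dx\sum_a\int d\mu_a(y)\prod_{i=1}^{2k}\partial^{a_i}\phi(x+y_i),
\qquad y_1=0,\quad |a_i|\le3,
\end{equation}
with signed measures $\mu_a$ that need not be symmetric. Let $L(y)$ be the length of the closed polygon $y_1,\dots,y_{2k}$, so that $|y_i-y_j|\le L/2$. With $|a|=\sum|a_i|$ and $\kappa=1/8$ or $1/16$, define
\begin{equation}
\|\mu\|_{M,\kappa}=\sum_aM^{2k+|a|-4}\int d|\mu_a|(y)\,e^{\kappa ML(y)} .
\end{equation}
The norm of a functional will mean that of the kernel constructed for it. If all terms have dimension $2k+|a|\ge d$, then
\begin{equation}\label{scale}
\|\mu\|_{M,\kappa}\le(M/M')^{d-4}\|\mu\|_{M',\kappa},\qquad M\le M'.
\end{equation}

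We need three properties of this norm.

\medskip
(i) The linear term of eq.~\ref{flow} deletes two points of a polygon, which does not lengthen it. By eq.~\ref{Gdot}, its $2k$-leg part has norm at most $Kk^2\|V_{k+1,r}\|$.

(ii) The quadratic term joins two kernels by a line $\dot G(z)$, with $k_1+k_2=k+1$. Splicing the polygons at the ends of the line gives $L\le L_1+L_2+2|z|$. As $2\kappa<1/3$, the $z$ integral converges, and the norm is at most $Kk_1k_2\|V_{k_1,r_1}\|\,\|V_{k_2,r_2}\|$.

(iii) In a term of dimension at most four, replace $y$ by $ty$ and expand in $t$ to order $j=4-2k-|a|$. At $t=1$ this gives a local part and a remainder of dimension five. Both have norm at most $K\|\mu\|$, with no loss in $\kappa$, because
\[
(ML)^{j+1}\int_0^1dt\,(1-t)^je^{\kappa MtL}\le Ke^{\kappa ML}.
\]
The local part is determined by the Taylor expansion of the functional at zero momentum. For an $O(4)$ invariant functional it therefore reduces, by partial integration, to the three bare monomials.

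\medskip
Let $\xi_r$ be the coefficient of $\int\phi^2$ in the local part of $V_{1,r}$. We claim that for all sufficiently large numerical $A_1,A_2$, and all integers $1\le r\le\nu$,
\begin{equation}\label{ind}
\|V_{k,r}\|_{M,1/8}\le W_{k,r}\equiv
\frac{A_1^{r-1}(A_2\nu)^l}{k^3r^2}\Big(\frac Mm\Big)^{r/2\nu},
\qquad \frac{|\xi_r|}{M^2}\le\frac{W_{1,r}}{\nu},
\end{equation}
uniformly in $\Lambda_0$.

The proof is by induction, upwards in $r$ and then downwards in $k$. It starts from $V_{2,1}=\int\phi^4/4!$. Set $\delta_0=K(A_1^{-1}+A_2^{-1})$. The linear term is present only if $k\le r\le\nu$, and is at most $Kk^2W_{k,r}/(A_2\nu)$. In the quadratic term we use
\[
\sum_{k_1+k_2=k+1}(k_1k_2)^{-2}\le Kk^{-2},\qquad
\sum_{r_1+r_2=r}(r_1r_2)^{-2}\le Kr^{-2}.
\]
The right side of eq.~\ref{flow} thus has norm at most $\delta_0kW_{k,r}$.

Its local part, which exists only for $k\le2$, obeys the better bound $\delta_0W_{k,r}/\nu$. For the linear term this has just been seen. In the quadratic term, the value at zero momentum and, for $k=1$, the first derivative in $p^2$ always contain a factor $\xi_{r'}$ with $r'<r$. The second inequality of eq.~\ref{ind} then supplies the $1/\nu$.

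The nonlocal part vanishes at $\Lambda_0$ and is integrated downwards. By eq.~\ref{scale}, with $d=\max(5,2k)$, this gives a factor at most $(d-9/2)^{-1}\le K/k$. The local part vanishes at $M=m$ and is integrated upwards. This gives a factor at most $2\nu$ for the two couplings of dimension four, and at most $1/2$ for $\xi_r$. For small $\delta_0$ both inequalities of eq.~\ref{ind} are reproduced.

\section{Hard and soft modes at finite temperature}

The field now lives on $\Omega=(\mathbb R/\beta\mathbb Z)\times\mathbb R^3$, with $\beta=1/T$. The lines are $G_\beta^\Lambda(x)=\sum_nG^\Lambda(x+n\beta e_0)$, and the bare interaction is unchanged. Call $V_\beta^\Lambda$ the effective interaction. By \cite{KMR}, each order of its correlation functions has a limit as $\Lambda_0\to\infty$. In that limit the quadratic part of $-V^0_\beta$ at constant $\phi$ is $\frac12m^4(\chi-m^{-2})\int\phi^2$.

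\medskip
As in \cite{KMR}, we treat $D=V_\beta-V$ as an irrelevant term. We keep eq.~\ref{ker}, with $x\in\Omega$, $y_i\in\mathbb R^4$ and periodic $\phi$. In the quadratic term of the flow, the sum over images unfolds into an integral over $\mathbb R^4$, so (ii) is unchanged. Only the linear term contains $\dot G_\beta$. Fix $\vartheta\ge1$ and let $M\ge\max(m,T/\vartheta)$. Eq.~\ref{Gdot} gives $|\partial^a\dot G_\beta|\le K_\vartheta M^{2+|a|}$ and
\begin{equation}\label{img}
|\partial^a(\dot G_\beta-\dot G)(y)|\le K_\vartheta M^{2+|a|}
\Big(\frac{T}{\vartheta M}\Big)^4e^{M|y|/8}.
\end{equation}
If $A_1,A_2$ are large enough, depending only on $\vartheta$, then
\begin{equation}\label{D}
\|D_{k,r}\|_{M,1/16}\le\Big(\frac{T}{\vartheta M}\Big)^4W_{k,r}.
\end{equation}

This follows by the same induction. The flow of $D$ consists of the linear term acting on $D$, the quadratic term joining $D$ to $2V+D$, and the line of eq.~\ref{img} closed on $V$. In the last one, $e^{M|y|/8}\le e^{ML/16}$ is paid for by the difference between the two values of $\kappa$. The total is at most $K_\vartheta\delta_0k(T/\vartheta M)^4W_{k,r}$. Since $D=0$ at $\Lambda_0$, we integrate downwards for every $k$ and gain a factor $(2k-1/2)^{-1}$. This proves eq.~\ref{D}.

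\medskip
From here to the end of section 4, $\epsilon=m/T$ is smaller than a suitable numerical constant. We split the thermal propagator as $H+S$. The hard part $H$ comes from $s<\beta^2$ in eq.~\ref{G}, and the soft part $S$ from $s>\beta^2$. Both are positive functions. Put $g=-\lambda$ and $X_n=(-1)^nm^4\chi_n$ for $n\ge1$. Then $X_n$ is the coefficient of $\lambda^n$ in the sum of connected diagrams with lines $S$, vertices $-V_\beta^{\Lambda=T}$, and two external legs equal to $1$. There are three kinds of vertices.

{\em Tree vertices} ($l=0$) are $\lambda^{k-1}U_k(\phi)$, where $U_k$ is the sum of trees with $k-1$ vertices $\phi^4/4!$ and lines $H$.

The {\em tadpole vertex} ($k=r=1$) is $\lambda\tau\int\phi^2/4$. For $\Lambda_0\to\infty$ we have $\tau=\sum_{n\ne0}G^0(n\beta e_0)-S(0)$. The sum is asymptotic to $T^2/12$ as $\epsilon\to0$, while $S(0)\le2.02\,T^2/(4\pi)^{3/2}<0.046\,T^2$. Hence $\tau\ge T^2/30$ for large $\Lambda_0$.

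{\em Loop vertices} ($l\ge1$, $r\ge2$) have no definite sign. Eqs.~\ref{ind} and \ref{D}, with $\vartheta=1$ and $\nu=r$, show that their kernels satisfy
\begin{equation}\label{hard}
\sum_aT^{2k+|a|-4}\int d|\mu_a|\,e^{TL/16}\le K^r\,r^l\,\epsilon^{-1/2}.
\end{equation}

\medskip
The soft line varies slowly. With $R=|\vec x|$ and $|a|\le6$,
\begin{equation}\label{S}
K^{-1}\frac{Te^{-mR}}{R+\beta}\le S(x)\le K\frac{Te^{-mR}}{R+\beta},
\qquad|\partial^aS|\le KT^{|a|}S .
\end{equation}
Indeed, for $s\ge\beta^2$ the heat kernel of the circle lies between $T/2$ and $2T$, and its $j$-th derivative is $O(T^{1+j})$. The remaining integral over $s$ is of order $T$ when $RT$ is bounded. For large $RT$ it differs from $e^{-mR}/4\pi R$ by at most $Ke^{-R^2T^2/8}/R$. A spatial derivative costs $K(s^{-1/2}+R/s)$, which is at most $KT$ unless $s<\beta R/8$. That region contributes at most $KT^{2+|a|}e^{-TR}$.

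From eq.~\ref{S} we obtain $S\le KT^2$ and
\begin{equation}\label{move}
S(x+y)\le Ke^{T|y|/100}S(x),\qquad S(x)S(y)\le KT^2S(x+y).
\end{equation}

\medskip
Let $P_n>0$ be the part of $X_n$ without loop vertices. Expanding the trees, it is the sum of connected two-point diagrams with $n$ quartic or tadpole vertices, in which the hard lines form a forest on the quartic vertices. The estimate on which the paper rests is
\begin{equation}\label{key}
|X_n-P_n|\le\sum_{j=1}^{n-1}\big(K\epsilon^{-1/2}n\big)^jP_{n-j}.
\end{equation}
To prove it, we reduce each loop vertex to a vertex of order one, keeping the diagram connected. We first take absolute values and remove the derivatives by eq.~\ref{S}.

\medskip
{\em The reduction.} Replace each loop vertex by the auxiliary path $y_1,\dots,y_{2k}$, with links alternately single and double, beginning with a single one. Counting the legs, all degrees are now even. There is therefore an Euler trail from one external leg to the other, and we fix one for each diagram. It makes $k$ passages through the loop vertex, each entering by one leg and leaving by another. The distances between entry and exit points add up to at most $2L$. The pairing of the legs is determined by the turns taken at the $2k$ points, so it has at most $3^{2k}$ possible values.

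Keep $\min(k,2)$ passages. Remove each of the other $d=\max(k-2,0)$ by merging the lines before and after it. By eq.~\ref{move}, a passage from $y$ to $y'$ is removed through
\[
S(z-y)S(y'-z')\le KT^2e^{T|y-y'|/100}S(z-z').
\]
If one of the two lines is an external leg we use $S\le KT^2$. Finally, move the remaining legs to $y_1$, each by at most $L/2$. All this costs at most $K^kT^{2d}e^{TL/25}$.

The shortened trail still visits every vertex, so the new diagram is connected. Its hard lines are untouched. It is therefore a diagram of $P_{n-j}$, where $j=\sum(r-1)$ runs over the loop vertices.

\medskip
{\em The weight.} We can now integrate over the $y_i$ by eq.~\ref{hard}. For $k\ge2$ the powers of $T$ cancel. For $k=1$ there remains $T^2\le30\tau$. Relative to the quartic or tadpole vertex that replaces it, a loop vertex thus costs
\begin{equation}\label{cost}
K^r\epsilon^{-1/2}r^l\le K^r\epsilon^{-1/2}r^2\,n^{r-2-d}.
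\end{equation}
Here we used $r\le n$, together with $l=r-1-d\ge1$ if $k\ge2$, and $l=r\ge2$ if $k=1$.

\medskip
{\em The multiplicity.} Label all vertices and legs, and fix the types $(k,r)$ of the $q$ loop vertices. Give the last labels to the $q$ new vertices. The factorials in the symmetry factor then cost at most $n^q$. To recover the original diagram, it suffices to specify the pairings and the kept passages, in $K^r$ ways per vertex, and to reinsert the removed passages one by one. Each goes, with an orientation, into one of at most $2n+1$ lines or external legs. So each loop vertex costs a further $K^rn^{1+d}$.

Together with eq.~\ref{cost}, this is at most $(K\epsilon^{-1/2}n)^{r-1}$ per loop vertex. There are at most $K^j$ lists of types with given $j$, and eq.~\ref{key} follows. It is uniform in $\Lambda_0$, which we now send to infinity at fixed $n$. The $P_n$ stay finite because the hard lines are integrable and form no cycle.

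\section{Positive diagrams at large order}

In this section we show that
\begin{equation}\label{rate}
\limsup_{n\to\infty}\,(P_n/n!)^{1/n}=1/\rho .
\end{equation}
As in earlier rigorous versions of the Lipatov argument \cite{MR}, the upper bound comes from a Sobolev inequality and the lower bound from a shift of the field.

\medskip
{\em Upper bound.} Divide $\Omega$ into cubic cells of side $\eta$, with $\beta/\eta$ an integer, and volume $\omega=\eta^4$. Let $d_{ij}$ be the distance between the centres of two cells. For $0<\sigma\le m/2$ define
\begin{equation}
c_{ij}=e^{\sigma d_{ij}}\Big[\sup_{x\in i,\,y\in j}S(x-y)
+\sup_{x\in i}\frac1\omega\int_jH(x-y)\,dy\Big].
\end{equation}
This is symmetric, by the point reflection that exchanges the two cells. We also regard it as a kernel $c(x,y)$ constant on pairs of cells. Summing the images of $e^{-x^2T^2/4}/4\pi^2x^2$ gives $H(x)\le Ke^{-T|x|}/|x|^2$, with $|x|$ the distance on $\Omega$. The hard part of $c$ is therefore at most $Ke^{-T|x-y|/2}/|x-y|^2$.

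We first show that, for $J\ge0$,
\begin{equation}\label{sob}
\langle J,cJ\rangle\le\mathcal N\|J\|_{4/3}^2,\qquad
\mathcal N\to\Big(\frac{T}{mI}\Big)^{1/2}\quad\mbox{as }\eta,\sigma\to0 .
\end{equation}
Write $J=J_0+J'$, where $J_0$ is the time average. Since $c$ is invariant under time translation by $\eta$, the function $cJ_0$ is static and there is no cross term.

For $J_0$, bound $c(x,y)$ by its supremum at fixed $x-y$ and integrate over time. The result is at most $Ke^{-mR/2}/R$, and it tends to $Y=e^{-mR}/4\pi R$ in $L^2(\mathbb R^3)$ by dominated convergence. By Young's inequality, the $L^2$ norm of a convolution kernel bounds its norm from $L^{4/3}$ to $L^4$. For $Y$ the latter norm is $(mI)^{-1/2}$, by eq.~\ref{rho} and duality. The time integrals supply a factor $\beta^{-1/2}$, and eq.~\ref{sob} holds for $J_0$.

For $J'$, the hard part contributes at most $K\|J'\|_{4/3}^2$ by the weak Young inequality, because $|x|^{-2}$ lies in weak $L^2(\Omega)$ uniformly in $\beta$. The soft part differs from $S$ by a kernel with a majorant tending to zero in $L^2(\Omega)$. Only the nonzero Matsubara modes of $S$ act on $J'$, and their $L^2$ norm is at most $K$ by scaling. Hence $\langle J',cJ'\rangle\le K\|J'\|_{4/3}^2$ for small $\eta,\sigma$, and $K\le\mathcal N/3$ for small $\epsilon$.

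Ricard and Xu \cite{RX} proved that $\|\mathcal EJ\|_p^2+(p-1)\|J-\mathcal EJ\|_p^2\le\|J\|_p^2$ for a conditional expectation $\mathcal E$ and $1<p\le2$. Taking the time average and $p=4/3$ gives eq.~\ref{sob}.

\medskip
Now fix $\eta$ and $\sigma$. Constants $K_1$ may depend on $\eta,\sigma,m,T$, but not on $n$. Assign the vertices of a diagram of $P_n$ to cells, one vertex being averaged over the cell at the origin. Bound the soft lines by their suprema, and integrate the hard forest starting from its leaves. Each vertex gives $\omega$, and each line, summed over its two kinds, gives $c_{ij}e^{-\sigma d_{ij}}$. By connectedness, the product of the exponentials is at most $e^{-\sigma\mathcal T(E)}$, where $\mathcal T(E)$ is the length of a minimal tree spanning the set $E$ of occupied cells. A walk around this tree orders $E$ into a path of length at most $2\mathcal T(E)$. Thus
\begin{equation}\label{sets}
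\sum_{E\ni0,\ |E|=s}e^{-\sigma\mathcal T(E)}
\le\Big(\sum_je^{-\sigma d_{0j}/2}\Big)^{s-1}\le K_1^s .
\end{equation}

Let cell $i$ contain $w_i\ge1$ vertices, $p_i$ of them tadpoles, and hence $e_i=4w_i-2p_i$ legs. We now drop all restrictions on the contractions. Their sum is $\prod_i\partial_{t_i}^{e_i}$ of $(\sum t_i)^2\exp(\frac12\sum t_ic_{ij}t_j)$ at $t=0$. All Taylor coefficients are nonnegative, so for any $t_i>0$ it is at most
\begin{equation}\label{wick}
\Big(\sum t_i\Big)^2\exp\Big(\frac12\sum t_ic_{ij}t_j\Big)\prod_{i\in E}e_i!\,t_i^{-e_i}.
\end{equation}
For $i\in E$ we choose
\[
t_i=t_i'+n^{-1/8},\qquad t_i'=2\mathcal N^{-1/2}(\omega w_i^3/n)^{1/4}.
\]
Eq.~\ref{sob}, with $J=t_i'/\omega$ on cell $i$, gives $\sum t_i'c_{ij}t_j'\le4n$. The other terms in the exponent are $o(n)$, since $\sum_jc_{ij}\le K_1$, $\sum t_i'\le K_1n^{3/4}$ and $|E|\le n$. The first two factors of eq.~\ref{wick} are then at most $e^{2n+o(n)}$.

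Next we use $(4w-2p)!\le(4w)!/(2w)^{2p}$ and $(4w)!/w!\le2(256w^3/e^3)^w$. The weight of one cell becomes
\begin{align*}
\sum_{p=0}^w\frac{(\omega/24)^{w-p}(\omega\tau/4)^p}{(w-p)!\,p!}\,
\frac{(4w-2p)!}{t^{4w-2p}}
\le2\Big(\frac{2\mathcal N^2n}{3e^3}\Big)^w
\Big(1+\frac{3\tau t^2}{2w^2}\Big)^w\Big(\frac{t'}t\Big)^{4w}.
\end{align*}
Since $t/w\to0$ uniformly, the factors containing $\tau$ multiply to $e^{o(n)}$.

It remains to sum $\prod2(t_i'/t_i)^{4w_i}$ over $E$ and the $w_i$. At most $n^{11/12}$ cells have $w>n^{1/12}$, and each of them has at most $n$ values of $w$. In any other cell $t'/t\le K_1n^{-1/16}$, so the sum over its $w$ is at most $K_1n^{-1/4}$. With eq.~\ref{sets}, the whole sum is bounded by
\[
\sum_{s_1\le n^{11/12}}(K_1n)^{s_1}\sum_{s_2\ge0}(K_1n^{-1/4})^{s_2}=e^{o(n)}.
\]
We conclude that $P_n\le(2\mathcal N^2n/3e)^ne^{o(n)}$. As $\eta,\sigma\to0$ we have $2\mathcal N^2/3\to1/\rho$, which is the upper bound in eq.~\ref{rate}.

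\medskip
{\em Lower bound.} The infimum in eq.~\ref{rho} is attained by a positive, bounded, exponentially decaying solution of $-\Delta u+u=u^3$, with $\int u^4=I$ \cite{Wei}. The static instanton is $f=\sqrt6\,m\,u(m\vec x)$. With $J=f^3/6$ and $h=S*J$, it satisfies
\begin{equation}\label{inst}
f=h+H*(f^3/6),\qquad\int_\Omega f^4/4!=\rho .
\end{equation}
The map $\psi\mapsto h+H*(\psi^3/6)$ preserves the set $0\le\psi\le f$. It is a contraction there in the supremum norm if $3\epsilon^2\|u\|_\infty^2<1$, because $\int H\le\beta^2$. Its iterates from $h$ generate the rooted trees, whose sum is therefore $f$. Marking a vertex or a line in an unrooted tree, we get
\[
\sum_k(k-1)U_k(h)=\rho,\qquad\sum_k(k-2)U_k(h)=\tfrac12\langle J,HJ\rangle .
\]
Since $\langle J,(H+S)J\rangle=4\rho$, it follows that $\frac12\langle J,SJ\rangle-\sum_kU_k(h)=\rho$.

Restrict all vertices to a bounded box $Q$, keep only $k\le k_0$, and write $u_k=U_k^Q(h)$. By monotone convergence, both
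\[
\rho_1=\sum(k-1)u_k\qquad\mbox{and}\qquad\rho_2=\tfrac12\langle J,SJ\rangle-\sum u_k
\]
tend to $\rho$ as $Q$ and $k_0$ grow. Let $\phi$ be the smooth Gaussian field of covariance $S$, and consider the formal series
\[
\sum_nZ_n\lambda^n=\Big\langle\exp\sum_{k\le k_0}\lambda^{k-1}U_k^Q(\phi)\Big\rangle .
\]
Every term in its expansion is nonnegative by Wick's theorem. For large $\zeta$, keep only the term with $N_k=2\lfloor\zeta u_k/2\rfloor$ factors $U_k^Q$. Its order is $n=\zeta\rho_1+O(1)$.

Because the $N_k$ are even, we may restrict the average to the event $\sup_Q|\phi-\sqrt\zeta\,h|\le K_1$. By the Cameron--Martin formula and the symmetry of the ball, this event has probability at least $\frac12e^{-\zeta\langle J,SJ\rangle/2}$, for a large $K_1$ depending on $Q$ but not on $\zeta$. On it, $U_k^Q(\phi)=\zeta^ku_k(1+o(1))$. Stirling's formula gives $Z_n\ge\zeta^ne^{-\zeta\rho_2+o(\zeta)}$, so
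\begin{equation}\label{low}
\limsup\,(Z_n/n!)^{1/n}\ge e^{1-\rho_2/\rho_1}/\rho_1 .
\end{equation}

Finally we return to $P_n$. A connected vacuum diagram has a soft line, and cutting it does not disconnect the diagram, since all degrees are even. The connected part of $Z_n$ is therefore at most $|Q|S(0)P_n$. Suppose this is at most $K_1\gamma^nn!$ for all $n$. For positive integers $n_i$ we have
\[
\sum_{n_1+\dots+n_q=n}\prod n_i!\le\binom{n-1}{q-1}(n-q+1)!\le n!,
\]
so exponentiation gives $Z_n\le e^{K_1}\gamma^nn!$. Hence eq.~\ref{low} holds with $P_n$ in place of $Z_n$. Letting $Q$ and $k_0$ grow completes the proof of eq.~\ref{rate}.

\section{The Borel plane at finite temperature}

Set $x_n=X_n\rho^n/n!$ and $\alpha_n=P_n\rho^n/n!$. Since $n^j(n-j)!/n!\le e^j$ and $\rho=\frac32I\epsilon$, eq.~\ref{key} becomes
\begin{equation}\label{cmp}
|x_n-\alpha_n|\le\sum_{j=1}^{n-1}\delta^j\alpha_{n-j},\qquad\delta=K\epsilon^{1/2}.
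\end{equation}
We choose $\theta$ so that $\epsilon\le1/\theta$ implies $e\delta\le1/3$ and all the earlier smallness conditions. By eqs.~\ref{rate} and \ref{cmp}, the function
\[
\Phi(t)=\sum_{n\ge1}x_ne^{-nt}=m^4\int_0^{-\rho e^{-t}}B[b]\,db
\]
is analytic for ${\rm Re}\,t>0$. Thus $B$ converges for $|b|<\rho$.

To see that $\Phi$ is singular at $t=0$, consider
\[
\Phi_p=\sum_nx_nn^pe^{-n/4},\qquad\Psi_p=\sum_n\alpha_nn^pe^{-n/4}.
\]
The $\alpha_n$ are positive, so $\sum\alpha_ne^{-nt}$ is singular at $t=0$ by Pringsheim's theorem. This means that $\limsup(\Psi_p/p!)^{1/p}=4$. From eq.~\ref{cmp} and $(n+j)^p\le e^j(n^p+p^p)$,
\[
|\Phi_p-\Psi_p|\le\frac{e\delta}{1-e\delta}(\Psi_p+p^p\Psi_0),
\qquad\mbox{so}\qquad\Phi_p\ge\tfrac12(\Psi_p-p^p\Psi_0).
\]
As $p^p/p!\le e^p$ and $e<4$, the Taylor series of $\Phi$ at $t=1/4$ has radius exactly $1/4$. The only point of its circle of convergence outside ${\rm Re}\,t>0$ is $t=0$. Therefore $B$ is singular at $b=-\rho$, which proves part b).

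For $T\le\theta m$, take $\vartheta=\theta$, $\Lambda=0$ and $\nu=r=n$ in eqs.~\ref{ind} and \ref{D}. They give $m^2|\chi_n|\le K^nn^n$, which proves part a).

\medskip
To summarize, the complete renormalized two-point series has the following properties. a) It has a Borel transform at every temperature, with a radius of convergence at least of order $\min(1,m/T)$. b) At high temperature it diverges factorially, at the exact rate $1/\rho$. The singularity at $b=-\frac32Im/T$ approaches the origin as $T$ grows, and eventually lies closer than any pole of the chain of bubbles.

The conjecture of \cite{LV} is therefore false as a statement about all the singularities in the Borel plane of a thermal correlation function. The moving singularity is of instanton type. It controls the large orders, but it lies on the negative axis and does not obstruct the Laplace integral for $g>0$. The narrower conjecture that the ultraviolet renormalons on the positive axis stay fixed is not decided here. It is consistent with eq.~\ref{hard}, according to which the hard vertices have Borel transforms in a disc independent of $T$. We have not estimated $\theta$, nor determined the type of the singularity.

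\end{document}
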